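# The Markov chain tree theorem at finite times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Markov chain tree theorem identifies the Cesàro limit of a finite Markov chain with the normalized matrix of maximum forests of its digraph. We prove a finite-time version. If the Cesàro averages vary by at most $\omega$ on one window $[k,2k]$, then on that window they are within $C\omega$ of the maximum-forest matrix of a subdigraph. They are also within $C\omega$ of an explicit forest matrix of the original digraph. The constant $C$ is absolute, the chain is arbitrary, and the linear dependence on $\omega$ is optimal for every chain and every $k$. We also give a forest formula for each entry of a finite Cesàro average, with controlled relative error.

## 1. Introduction

### Notation

Let $P$ be a stochastic matrix on a set $V$ of $n$ states. Put
$$L=I-P,\qquad B_k=\frac1k\sum_{t=0}^{k-1}P^t,\qquad \|M\|=\max_x\sum_y|M(x,y)|.$$
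Let $\Gamma$ be the digraph with an arc $x\to y$ of weight $P(x,y)$ whenever $x\ne y$ and $P(x,y)>0$.

A *forest* is an acyclic set of arcs with at most one arc leaving each vertex. Its *roots* are the vertices with no outgoing arc, and its weight is the product of its arc weights. Let $\sigma_r$ be the total weight of the forests with $r$ roots. Let $Q_r(x,y)$ be the weight of those among them in which the path from $x$ ends at the root $y$. Let $v$ be the least possible number of roots, so that $\sigma_r>0$ exactly when $v\le r\le n$. For these $r$ put
$$J_r=Q_r/\sigma_r,\qquad T_r=\sigma_{r+1}/\sigma_r,$$
and set $T_{v-1}=\infty$. Each $J_r$ is stochastic, and $T_n=0$.

The *normalized matrix of maximum forests* is $J(\Gamma)=J_v$. For a spanning subdigraph $\Gamma'$ with the inherited weights, $J(\Gamma')$ is defined in the same way. Agaev and Chebotarev [1] reverse all arcs and allow a common factor in the weights, which gives the same matrix.

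### Previous results

The main theorem of [1] states that
$$\lim_{k\to\infty}B_k=J(\Gamma).\tag{1}$$
It goes back to Wentzell and Freidlin for irreducible chains and to Leighton and Rivest [2] in general; see the survey [3]. Chebotarev and Agaev [4] expressed the group inverse of $L$ through forests, which gives the rate $2T_v/k$ in (1). Avena and Gaudillière [5] identified $T_r$ as the mean hitting time of the roots of a random forest with $r$ roots.

The time $T_v$ can be enormous, and the behaviour before it is the subject of metastability theory. Metastable limits are known for families of chains on a fixed state space, as a parameter tends to zero, under comparability assumptions on the rates [6, 7, 8]. Results for growing state spaces, such as [9, 10], start from given metastable points or sets and impose hypotheses on them. The chain obtained by forbidding exits from those sets is used in [10].

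The strongest dimension-free structural result I know is Kitaev's [11]. A quantum channel that is idempotent up to $\delta$ factors through a $C^*$-algebra up to $O(\delta)$; see [12] for recent related work. For stochastic matrices this can be rounded to *some* stochastic idempotent at distance $O(\sqrt\delta)$. The square root is unavoidable in general (Section 6), and this approach does not relate the idempotent to $\Gamma$.

### New results

Define the oscillation on the window $[k,2k]$ by
$$\omega_k=\max_{k\le j\le 2k}\|B_j-B_k\|.$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. For every finite stochastic matrix $P$ and every $k\ge1$ there are disjoint sets $U_1,\dots,U_m\subseteq V$ such that the subdigraph $\Gamma'$ obtained by deleting all arcs that leave any $U_s$ satisfies*
$$\|B_j-J(\Gamma')\|\le C\omega_k\Big(\frac jk+\frac kj\Big)\qquad\text{for all }j\ge1,\tag{2}$$
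$$\|J_r-J(\Gamma')\|\le C\omega_k\qquad\text{whenever }T_r\le k\le T_{r-1}.\tag{3}$$
*In particular, with the minimum taken over all spanning subdigraphs,*
$$\tfrac12\,\omega_k\ \le\ \min_{\Gamma'}\ \max_{k\le j\le2k}\|B_j-J(\Gamma')\|\ \le\ 3C\,\omega_k .\tag{4}$$

The lower bound in (4) is the triangle inequality. So the Cesàro averages are close to a maximum-forest matrix on a window exactly to the extent that they are constant on it.

An index $r$ as in (3) always exists. For $k\ge T_v$ one can take $r=v$, which gives $\|B_k-J(\Gamma)\|\le3C\omega_k$. Since $\omega_k\to0$, this recovers (1).

The second theorem locates the windows with small oscillation and controls individual entries, however small they are.

**Theorem 2.** *Let $v\le r\le n$ and $k\ge1$.*

*(a) We have*
$$\|B_k-J_r\|\le \frac{2T_r}{k}+\frac{k-1}{T_{r-1}},$$
*and neither coefficient can be lowered.*

*(b) Let $d=r+1-v$, $T=\max(1,\lceil T_r\rceil)$, and*
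$$F=\frac1{\sigma_r}\sum_{i=0}^{d}\binom ki\,Q_{r+1-i}.$$
*Then, entrywise,*
$$\Big(1-\frac{21\,dT}{k}\Big)e^{-k/T_{r-1}}\,\frac Fk\ \le\ B_k\ \le\ \frac Fk .$$

To my knowledge both theorems are new, apart from the case $r=v$ of Theorem 2(a). Neither assumes irreducibility, aperiodicity, reversibility or a small parameter. I have not tried to optimize $C$.

### Tools and conventions

Besides textbook facts about Markov chains, we use two published results.

* **The matrix-forest theorem** [1, Theorem 1″]. For $\tau>0$,
$$(I+\tau L)^{-1}=\sum_r\tau^{n-r}Q_r\Big/\sum_r\tau^{n-r}\sigma_r .$$
The denominator equals $\det(I+\tau L)$; see also [4].
* **Holtz's theorem** [13]. The elementary symmetric functions of the eigenvalues of an M-matrix satisfy Newton's inequalities. Applied to $L+\epsilon I$ with $\epsilon\downarrow0$, it gives $\sigma_r^2\ge\sigma_{r-1}\sigma_{r+1}$, so $T_r$ is nonincreasing in $r$. We need this only for Theorem 2(b).

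All implied constants in $O(\cdot)$ are absolute. Matrices carry the norm above, functions the supremum norm, and row vectors the $\ell^1$ norm. Inequalities between matrices or functions are entrywise.

## 2. Proof of Theorem 2

Multiply the matrix-forest theorem by $I+\tau L$ and compare coefficients. This gives the recurrence of [4],
$$Q_s+LQ_{s+1}=\sigma_sI\qquad(s\in\mathbb Z),\tag{5}$$
where $Q_s=0$ and $\sigma_s=0$ outside $[v,n]$. In particular every $Q_s$ is a polynomial in $L$. Dividing by $\sigma_r$ gives
$$I-J_r=T_rLJ_{r+1},\qquad LJ_r=(I-J_{r-1})/T_{r-1}.\tag{6}$$
The first right side is read as $0$ if $r=n$, and the second as $0$ if $r=v$. We also have
$$LB_k=\frac{I-P^k}k,\qquad I-B_k=M_kL,\qquad\text{where } M_k=\frac1k\sum_{t<k}\sum_{i<t}P^i,\quad\|M_k\|=\frac{k-1}2.\tag{7}$$

**Proof of (a).** Write $B_k-J_r=B_k(I-J_r)-(I-B_k)J_r$. By (6) and (7), the two terms have norms at most $2T_r/k$ and $(k-1)/T_{r-1}$.

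For sharpness, take two states and a single arc of weight $p$, so that $T_1=1/p$. With $b=(1-(1-p)^k)/(kp)$ we have $\|B_k-J_1\|=2b\sim2T_1/k$ as $k\to\infty$. For $k\ge2$ we have $\|B_k-J_2\|=2(1-b)\sim(k-1)/T_1$ as $p\to0$. ∎

**Proof of (b).** For $l\ge0$ put $G_l=Q_{r+1-l}/\sigma_r$ and $c_l=\sigma_{r-l}/\sigma_r$. Then $G_l=0$ for $l>d$, $c_0=1$, and $0\le c_l\le T_{r-1}^{-l}$ for $l\ge1$. Equation (5) becomes
$$PG_l=G_l+G_{l+1}-c_lI.\tag{8}$$
Let $F_l(t)=\sum_i\binom tiG_{l+i}$, so that $F=F_0(k)$. By (8) and Pascal's rule,
$$F_l(t+1)=PF_l(t)+\sum_i\binom tic_{l+i}\,I .$$
Hence $P^tG_l\le F_l(t)$, and
$$F=P^kG_0+\sum_{t<k}a_{k-1-t}P^t,\qquad a_t=\sum_i\binom tic_i\in[1,e^{t/T_{r-1}}].$$
It follows that
$$kB_k\le F\le e^{k/T_{r-1}}kB_k+P^kG_0 .$$
Put $\varepsilon=dT/k$. It remains to prove $P^kG_0\le21\varepsilon F$, and we may assume $\varepsilon\le1/21$.

Put $U=\sum_{l\ge1}T^lG_l$ and $E=\sum_{l\ge1}T^lF_l(k)$. For $1\le i\le d$ we have $\binom k{i-1}\le\frac{2d}k\binom ki$, so $F_l(k)\le(2d/k)^lF$. Therefore
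$$P^tU\le E\le4\varepsilon F\qquad(0\le t\le k).$$

By (5),
$$Q_aQ_b-Q_{a-1}Q_{b+1}=\sigma_bQ_a-\sigma_{a-1}Q_{b+1}\le\sigma_bQ_a .$$
Telescoping gives $Q_aQ_b\le\sum_{i\ge0}\sigma_{b+i}Q_{a-i}$. Take $b=r+1$ and $a\in\{r+1,r\}$, and use $\sigma_{r+1+i}\le T^{i+1}\sigma_r$. This yields
$$G_0^2\le T(G_0+U),\qquad G_1G_0\le U.$$

Let $Y_t=P^tG_0$ and $Z_t=P^tG_0^2$. The last two inequalities, together with (8) and $TG_1\le U$, give for $t<k$
$$Y_{t+1}\le Y_t+E/T,\qquad Z_{t+1}\le Z_t-Y_t+E,\qquad Z_t\le T(Y_t+E).\tag{9}$$
The second and third inequalities in (9) imply $Z_{t+1}\le(1-1/T)Z_t+2E$. Hence
$$Z_t\le e^{-t/T}\,T(G_0+E)+2TE .$$
The first inequality in (9) gives $Y_k\le Y_t+E$ for $k-T\le t<k$. Sum the second over these $t$ and use $Z_k\ge0$. We obtain
$$Y_k\le \frac{Z_{k-T}}T+2E\le e^{1-k/T}(G_0+E)+4E\le\frac TkF+5E\le21\varepsilon F .\qquad∎$$

## 3. From one window to a projection

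We now begin the proof of Theorem 1. Fix $k$ and a number $\eta>0$ with $\eta\ge\omega_k$. It suffices to prove (2) and (3) with $\eta$ in place of $\omega_k$. If $\omega_k=0$, we then let $\eta\downarrow0$ and use that there are finitely many subdigraphs. We may assume that $\eta$ is below a small absolute constant, because any two stochastic matrices are at distance at most $2$.

Put
$$\mathcal A=-kL,\qquad R=(I-\mathcal A)^{-1}.$$
Then $R$ is stochastic and $\mathcal AR=R-I$.

The principle that small changes over a time window force a spectral separation appears in Macieszczak's work [14]. We need the following operator form for Cesàro averages.

**Lemma 3.** *We have $R^2-R=O(\eta)$. There are matrices $\Pi$ and $G$, commuting with each other and with $L$, such that*
$$\Pi^2=\Pi,\qquad \Pi-R=O(\eta),\qquad \mathcal A\Pi=O(\eta),\qquad I-\Pi=-\mathcal AG,\qquad G=O(\eta).$$

*Proof.* Write $B=B_k$ and $S_j=\sum_{t<j}P^t$. For $0\le j\le k$,
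$$P^kS_j=S_{k+j}-S_k=jB+O(k\eta).\tag{10}$$
We claim that $P^iB=B+O(\eta)$ for $0\le i\le k$. For $k=1$ this is (10). For $k\ge2$, let $j=\lceil k/2\rceil$ and $i\le\lfloor k/2\rfloor$. Three uses of (10) give
$$jP^iB=P^k(S_{i+j}-S_i)+O(k\eta)=jB+O(k\eta).$$
Every $i\le k$ is a sum of three integers in $[0,\lfloor k/2\rfloor]$, so the claim follows. Iterating it gives
$$P^iB=B+O\big(\eta(1+i/k)\big)\qquad(i\ge0).\tag{11}$$

The identity $S_{j+k}=S_j+kP^jB$ now gives $S_j=jB+O(k\eta)$ for $j\le k$. Applying the same identity repeatedly gives
$$S_j=jB+O\big(k\eta(1+j/k)^2\big)\qquad(j\ge0).\tag{12}$$
With $p=1/(k+1)$ we have
$$R=\sum_{i\ge0}p(1-p)^iP^i=\sum_{j\ge1}p^2(1-p)^{j-1}S_j .$$
The first series and (11) give $RB=B+O(\eta)$. The second series and (12) give $R=B+O(\eta)$. Hence $R^2=R+O(\eta)$.

Using the binomial series, define
$$\Pi=\tfrac12I+(R-\tfrac12I)\big(I-4(R-R^2)\big)^{-1/2}.$$
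Since $(2R-I)^2=I-4(R-R^2)$, the matrix $\Pi$ is idempotent. Also $\Delta=R-\Pi$ is $O(\eta)$. Multiplying $\mathcal AR=R-I$ by $\Pi$ and by $I-\Pi$ gives
$$\mathcal A(I+\Delta)\Pi=\Delta\Pi,\qquad \mathcal A\Delta(I-\Pi)=-(I-\Delta)(I-\Pi).$$
So $\mathcal A\Pi=O(\eta)$, and we can take $G=(I-\Delta)^{-1}\Delta(I-\Pi)$. ∎

By (7),
$$B_j-\Pi=B_j(I-\Pi)-(I-B_j)\Pi=\frac kj(I-P^j)G+\frac1kM_j\mathcal A\Pi=O\Big(\eta\Big(\frac kj+\frac jk\Big)\Big).$$
If $T_r\le k\le T_{r-1}$, then by (6)
$$\|\Pi-J_r\|=\|\Pi(I-J_r)-(I-\Pi)J_r\|\le\frac{T_r}k\|\mathcal A\Pi\|+\frac{2k}{T_{r-1}}\|G\|=O(\eta).$$
So Theorem 1 follows once we find a subdigraph $\Gamma'$ of the stated form with
$$J(\Gamma')=\Pi+O(\eta).\tag{13}$$

## 4. The wells of an almost idempotent matrix

**Proposition 4.** *Let $R$ be a finite stochastic matrix with $\|R^2-R\|\le\delta$, where $\delta>0$ is below a suitable absolute constant. There are sets $A_1,\dots,A_m\subseteq V$ such that the functions $u_s=R1_{V\setminus A_s}$ satisfy:*

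* **(W1)** $u_s+u_t\ge1/2$ *for* $s\ne t$;
* **(W2)** $R(\min_su_s)=O(\delta)$;
* **(W3)** $\|R(x,\cdot)-R(y,\cdot)\|\le2u_s(x)+2u_s(y)+O(\delta)$ *for all* $x,y,s$.

This is essentially the commutative case of Kitaev's factorization theorem [11], and I claim no novelty for the statement. We give an elementary proof. Step 1 is an error reduction in the spirit of [11]. Step 3 uses random thresholds where [11] uses a topological fixed-point argument.

*Proof.* For $S\subseteq V$ define
$$h_S=R1_S,\qquad \rho(S)=\max h_S,\qquad\beta(S)=\max R|1_S-h_S|,$$
$$\varphi_S=h_S(1-h_S),\qquad q_S(y)=\sum_zR(y,z)\big(h_S(z)-h_S(y)\big)^2 .$$
The set function $\rho$ is monotone and subadditive. The number $\beta(S)$ is the largest probability, over starting states, that an $R$-chain lies in $S$ at exactly one of the times $1$ and $2$. So $\beta$ is invariant under complements, and $\beta(S\circ S')\le\beta(S)+\beta(S')$ for $\circ\in\{\cup,\cap,\triangle\}$.

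Expanding the square gives $q_S=\varphi_S-R\varphi_S+(Rh_S-h_S)(1-2h_S)$. Since $|Rh_S-h_S|\le\delta$, we get
$$|q_S-(\varphi_S-R\varphi_S)|\le\delta,\qquad Rq_S\le2\delta .\tag{14}$$
Call $S$ *firm* if $\beta(S)\le32\delta$, and write $S^*=\{h_S>1/2\}$.

**Step 1: three basic facts.**

(a) *If $R\varphi_S\le1/10$ everywhere, then $S^*$ is firm.*

If $h_S(y)\in[1/4,3/4]$, then (14) gives $q_S(y)\ge3/16-1/10-\delta\ge1/16$. For any other $y$, a step from $y$ to the other side of $S^*$ changes $h_S$ by at least $1/4$, so it has probability at most $16q_S(y)$. In both cases $|1_{S^*}-h_{S^*}|(y)\le16q_S(y)$. Now apply $R$ and use (14).

(b) *If $\beta(S)\le1/10$, then $S^*$ is firm and $\rho(S\triangle S^*)\le2\beta(S)$.*

This follows from (a) and the bounds $\varphi_S\le|1_S-h_S|$ and $1_{S\triangle S^*}\le2|1_S-h_S|$.

(c) *If $\rho(S)\le1/2$, then $\rho(S)\le2\beta(S)$.*

In this case $1_S\le2|1_S-h_S|$.

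**Step 2: a Boolean algebra, and the proofs of (W1) and (W2).**

Call firm sets $S,S'$ equivalent if $\rho(S\triangle S')\le1/2$. By (c), this forces $\rho(S\triangle S')\le128\delta$, so it is an equivalence relation. On the classes define
$$[S]\vee[S']=[(S\cup S')^*],\qquad [S]\wedge[S']=[(S\cap S')^*],\qquad \neg[S]=[V\setminus S].$$
Consider a Boolean expression of bounded length in firm sets. By (b), applying $*$ after each union and intersection changes its value only on a set with $\rho=O(\delta)$. The same is true if the inputs are replaced by equivalent sets. Firm sets that differ by so little are equivalent. So the operations are well defined and satisfy the finitely many axioms of a Boolean algebra.

Call this finite algebra $\mathfrak B$. It is nontrivial because $\rho(V)=1$. Choose a representative $S_a$ of each $a\in\mathfrak B$, and let $A_1,\dots,A_m$ be the representatives of the atoms. Put $h_a=h_{S_a}$ and $d_a=\min(h_a,1-h_a)$. Then
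$$h_0=O(\delta),\qquad h_{\neg a}=1-h_a+O(\delta),\qquad h_{a\wedge b}\ge h_a+h_b-1-O(\delta).\tag{15}$$
Distinct atoms have meet $0$, so (W1) follows.

We also have $d_{a\triangle b}\le d_a+d_b+O(\delta)$. Indeed, up to complementation, a symmetric difference of two sets is the symmetric difference of their less probable sides. Let $d^*=\max_ad_a$, and let $\bar d$ be the average of $d_a$ over $\mathfrak B$. Writing $a=b\triangle(a\triangle b)$ and averaging over $b$, as in the self-correction argument of [15], gives
$$d^*\le2\bar d+O(\delta).$$

Suppose $d^*(y)\le1/10$. Then $\{a:h_a(y)>1/2\}$ equals $\{a:h_a(y)\ge9/10\}$, and by (15) this set is an ultrafilter of $\mathfrak B$. It therefore contains an atom, so $\min_su_s(y)\le d^*(y)$. At all other points $\min_su_s\le1\le10d^*$. Thus everywhere
$$\min_su_s\le20\bar d+O(\delta).$$
Since $Rd_a\le\beta(S_a)\le32\delta$ for every $a$, this proves (W2).

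**Step 3: every set can be made firm by finitely many operations $S\mapsto\{h_S>\theta\}$ with $\theta\in[1/3,2/3]$.**

Let $\theta_0,\theta_1,\dots$ be independent and uniform on $[1/3,2/3]$. Put $S_0=S$ and $S_{t+1}=\{h_{S_t}>\theta_t\}$. Write $h_t,\varphi_t,q_t$ for the functions attached to $S_t$, and let $Z_t=\{R\varphi_t>1/10\}$.

Let $\kappa=1/100$, and consider a point $y$ with $q_t(y)\le\kappa^3$.

* If $|h_t(y)-\theta_t|\ge\kappa$, Chebyshev's inequality shows that $h_{t+1}(y)$ is within $\kappa$ of $0$ or $1$. So $\varphi_{t+1}(y)\le\kappa$.
* If $|h_t(y)-\theta_t|<\kappa$, then $\varphi_t(y)\ge1/5$. So $y\in Z_t$ by (14).

By (14), the set $\{q_t>\kappa^3\}$ has $R(x,\cdot)$-measure at most $2\delta/\kappa^3$. As $\varphi_{t+1}\le1/4$, we get
$$R\varphi_{t+1}(x)\le\kappa+\frac{\delta}{2\kappa^3}+\frac14R\big(x,\,Z_t\cap\{|h_t-\theta_t|<\kappa\}\big).$$
For small $\delta$ the first two terms total at most $1/20$. So $x\in Z_{t+1}$ forces the last set to have measure greater than $1/5$.

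The threshold $\theta_t$ is independent of $S_t$, and it falls within $\kappa$ of a given number with probability at most $6\kappa$. Markov's inequality gives
$$\Pr(x\in Z_{t+1})\le30\kappa\,\max_y\Pr(y\in Z_t).$$
Hence $\Pr(Z_t\ne\emptyset)\le n(3/10)^t$, which is less than $1$ for large $t$. For some choice of thresholds we thus have $Z_t=\emptyset$, and then $S_t^*$ is firm by (a). The number of operations depends on $n$, but it enters no estimate below.

**Step 4: proof of (W3).**

Fix $A=A_s$. Suppose that a set $S$ and numbers $\theta$ and $\gamma>0$ satisfy
$$1-\rho(A\setminus S)+\gamma\le\theta\le\rho(A\cap S)-\gamma .\tag{16}$$
We claim that $S'=\{h_S>\theta\}$ satisfies
$$\min\big(\rho(A\cap S'),\ \rho(A\setminus S')\big)\ge1-33\delta/\gamma .\tag{17}$$

To prove this, let $Y$ be $A\cap S$ or $A\setminus S$. Let $x$ maximize $h_Y$, and put $E=\{h_Y>\rho(Y)-\gamma\}$. The nonnegative function $\rho(Y)-h_Y$ has mean at most $\delta$ under $R(x,\cdot)$. Hence $R(x,E)\ge1-\delta/\gamma$.

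If $Y=A\cap S$, then $h_Y>\theta$ on $E$, so $E\subseteq S'$. If $Y=A\setminus S$, then $h_Y>1-\theta$ on $E$, so $E\cap S'=\emptyset$. Condition (16) implies $\gamma\le\theta\le1-\gamma$, so in both cases $h_A>\gamma$ on $E$. Therefore $R(x,E\setminus A)\le\beta(A)/\gamma\le32\delta/\gamma$. This proves (17).

Say that $S$ *splits* $A$ if $\rho(A\cap S)\ge9/10$ and $\rho(A\setminus S)\ge9/10$. By (17) with $\gamma=1/5$, every operation in Step 3 preserves this property. So if some set splits $A$, then a firm set $S$ does. In that case $[A]\wedge[S]$ and $[A]\wedge\neg[S]$ are both nonzero, which is impossible for an atom. Hence no set splits $A$.

It follows that (16) has no solution with $\gamma=330\delta$. In other words,
$$\rho(A\cap S)+\rho(A\setminus S)<1+660\delta\qquad\text{for all }S.$$
We have $\rho(A\cap S)\ge h_S(x)-u_s(x)$ and $\rho(A\setminus S)\ge1-h_S(y)-u_s(y)$. Therefore
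$$h_S(x)-h_S(y)\le u_s(x)+u_s(y)+660\delta .$$
Maximizing over $S$ gives (W3). ∎

## 5. Cutting the digraph

We now prove (13). There are two difficulties.

First, deleting the exits from a set can create traps in a nonreversible chain. We avoid traps by cutting along a level set of a Lyapunov function, a device known from truncation theory [16].

Second, a direct estimate for a cut at level $\theta$ gives the error $\theta+\eta/\theta$, which is at best of order $\sqrt\eta$. We obtain $O(\eta)$ by showing that attempts to cross the cut occur in short, well-separated bursts.

Apply Proposition 4 to the matrix $R$ of Section 3, with $\delta$ an absolute multiple of $\eta$. Let $X$ be the continuous-time chain with generator $\mathcal A$. Below we fix absolute constants $K_1,K_2$ and take $\eta$ small in terms of them.

**Step 1: the bottoms of the wells are reached quickly.**

Put $D_s=\{u_s\le K_1\eta\}$ and $D=\bigcup_sD_s$. By (W2) and Markov's inequality, we can fix $K_1$ so that $R(x,D)\ge3/4$ for all $x$.

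Let $N_\tau=\tau^{-1}\int_0^\tau e^{t\mathcal A}\,dt$. By Lemma 3,
$$N_\tau(I-\Pi)=\tau^{-1}(I-e^{\tau\mathcal A})G,\qquad\|N_\tau\Pi-\Pi\|\le\tau\|\mathcal A\Pi\| .$$
So we can fix $K_2$ such that
$$\|N_\tau(I-\Pi)\|\le1/8\qquad\text{for all }\tau\ge K_2\eta .\tag{18}$$
For $\tau=K_2\eta$ we get $N_\tau(x,D)\ge3/4-1/8-O(\eta)\ge1/2$. Thus from every state, $X$ hits $D$ by time $K_2\eta$ with probability at least $1/2$. The mean hitting time $g(x)$ of $D$ therefore satisfies
$$0\le g\le2K_2\eta,\qquad g=0\text{ on }D,\qquad \mathcal Ag=-1\text{ off }D .$$

**Step 2: the cut.**

Put
$$\theta=(24K_1+4K_2)\eta,\qquad W_s=u_s+g,\qquad U_s=\{W_s\le\theta\}.$$
Then $D_s\subseteq U_s\subseteq\{u_s\le\theta\}$, and $u_s>\theta/2$ off $U_s$. By (W1) the sets $U_s$ are disjoint, so $U_s\cap D=D_s$.

Let $\Gamma'$ be obtained by deleting all arcs that leave any $U_s$. Let $X'$ be the chain that proposes jumps at the rates of $X$ and *rejects* those along deleted arcs, and let $\mathcal A'$ be its generator. We couple $X$ and $X'$ so that they agree until the first rejection. From now on $\tau=8\theta$.

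**Step 3: from any state of $U_s$, with probability at least $1/2$ there is no rejection during $(\tau,1]$.**

Since $\mathcal AR=R-I$, we have $\mathcal Au_s=u_s-1_{V\setminus A_s}\le u_s$. Every deleted arc out of $U_s$ increases $W_s$. Hence on $U_s\setminus D_s$,
$$\mathcal A'W_s\le\mathcal AW_s\le\theta-1\le-\tfrac12 .$$
By Dynkin's formula, $X'$ started in $U_s$ reaches $D_s$ in mean time at most $2\theta$. So it does so by time $\tau$ with probability at least $3/4$.

The process $e^{-t}u_s(X_t)$ is a nonnegative supermartingale. So $X$ started in $D_s$ leaves $U_s$ by time $1$ with probability at most $eK_1\eta/(\theta/2)\le1/4$. By the coupling, this is also the probability of a rejection by time $1$. The strong Markov property gives the claim, since $(3/4)^2\ge1/2$.

**Step 4: in equilibrium, a short interval rarely contains a rejection.**

Let $\pi$ be any stationary distribution of $X'$ supported on $U_s$, and start $X'$ from $\pi$. Let $p$ be the probability of a rejection during $(0,\tau]$.

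For $0\le i<\lfloor1/\tau\rfloor$, let $E_i$ be the event that there is a rejection in $(i\tau,(i+1)\tau]$ and none in $((i+2)\tau,1]$. Use stationarity, and apply Step 3 at the first rejection after time $i\tau$. This gives $\Pr(E_i)\ge p/2$.

The events $E_i$ and $E_j$ are disjoint when $j\ge i+2$, so at most two of the events occur. Hence $\lfloor1/\tau\rfloor\,p/2\le2$, and
$$p\le8\tau=O(\eta).$$

**Step 5: the rows indexed by $U_s$.**

Under the coupling, $X$ and $X'$ agree on $[0,\tau]$ with probability at least $1-p$, and $X'_t$ has law $\pi$ for all $t$. So $\|\pi-\pi N_\tau\|\le2p$.

Put $\nu=\pi(I-\Pi)$. Since $I-\Pi$ is idempotent and commutes with $N_\tau$,
$$\nu=(\pi-\pi N_\tau)(I-\Pi)+\nu N_\tau(I-\Pi).$$
By (18), $\|\nu\|\le2p\|I-\Pi\|+\|\nu\|/8$. Hence $\nu=O(\eta)$, and so $\pi=\pi R+O(\eta)$.

By (W3), any two rows of $R$ indexed by $U_s$ differ by at most $4\theta+O(\eta)=O(\eta)$. Therefore
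$$\pi=R(y,\cdot)+O(\eta)=\Pi(y,\cdot)+O(\eta)\qquad\text{for every }y\in U_s .$$

Write $J'=J(\Gamma')$. Apply (6) to the stochastic matrix obtained from $P$ by moving the deleted probabilities to the diagonal. This gives $\mathcal A'J'=J'\mathcal A'=0$. So for $y\in U_s$, the row $J'(y,\cdot)$ is a stationary distribution of $X'$. It is supported on $U_s$, because no arc of $\Gamma'$ leaves $U_s$. Hence
$$J'(y,\cdot)=\Pi(y,\cdot)+O(\eta)\qquad\text{for all }y\in\textstyle\bigcup_sU_s .\tag{19}$$

**Step 6: the remaining rows.**

Start $X$ at any state $x$, and let $H$ be its hitting time of $\bigcup_sU_s$. Then $\mathbb E_xH\le g(x)=O(\eta)$, and $X=X'$ up to time $H$. Dynkin's formula gives
$$J'(x,\cdot)=\mathbb E_xJ'(X_H,\cdot),\qquad\|\Pi(x,\cdot)-\mathbb E_x\Pi(X_H,\cdot)\|\le\|\mathcal A\Pi\|\,\mathbb E_xH=O(\eta).$$
Together with (19), this proves (13) and completes the proof of Theorem 1. ∎

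## 6. Two consequences

First, the oscillation is small on all but boundedly many dyadic scales, however small the transition probabilities are.

**Corollary 5.** *Let $0<\varepsilon\le1/2$. Then $\omega_k\le\varepsilon$ unless $k$ is within a factor $8/\varepsilon$ of one of $T_v,\dots,T_{n-1}$. Hence for all but $O((n-v)\log(1/\varepsilon))$ powers of two $k$, the matrices $B_k,\dots,B_{2k}$ are all within $3C\varepsilon$ of a single matrix $J(\Gamma')$.*

*Proof.* If $k$ is not within that factor of any of these numbers, there is an $r$ with $T_r\le\varepsilon k/8$ and $k\le\varepsilon T_{r-1}/8$. Theorem 2(a) gives $\|B_j-J_r\|\le\varepsilon/2$ for $k\le j\le2k$. So $\omega_k\le\varepsilon$, and (4) applies. ∎

Second, there is a version for the powers of $P$, in which the optimal exponent is different.

**Corollary 6.** *If $\max_{k\le j\le2k}\|P^j-P^k\|\le\delta$ with $0<\delta\le1$, then $\|P^k-J(\Gamma')\|=O(\sqrt\delta)$ for some spanning subdigraph $\Gamma'$. The exponent $1/2$ is optimal.*

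*Proof.* For $t\ge k$ we have $\|P^{t+k}-P^t\|\le\delta$, and hence $\|P^t-P^k\|\le\delta t/k$. So $\|B_j-P^k\|\le2k/j+\delta j/k$ for all $j$. With $\ell=\lceil k/\sqrt\delta\,\rceil$, this is at most $6\sqrt\delta$ for $\ell\le j\le2\ell$. Now apply Theorem 1 at time $\ell$.

For optimality, take $k=1$, states $0,1,2$, and $0<s\le1/2$. Let $\mu=(1-s,s,0)$ and $e=(0,0,1)$, and let $P$ have rows $\mu$, $(1-s)\mu+se$ and $e$. Then $\|P^2-P\|=2s^2$.

Suppose that a stochastic idempotent $E$ satisfies $\|E-P\|<s$. Then $E(0,0)>0$ and $E(0,1)>0$. As $E$ is its own Cesàro limit, the states $0$ and $1$ lie in one recurrent class of $E$, so their rows in $E$ are equal. But their rows in $P$ are at distance $2s$, a contradiction. Every $J(\Gamma')$ is a stochastic idempotent by (1), so its distance from $P$ is at least $s$. ∎

For $k=1$, Corollary 6 says that the idempotent near an almost idempotent stochastic matrix can be taken to be the maximum-forest matrix of one of its own subdigraphs. The example also shows that approximate idempotence alone cannot give the linear bound of Theorem 1.
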